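\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\re}{Re}
\def\A{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{main-thm}{Theorem}
\newtheorem{main-cor}[main-thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title{Quasi-projectivity of co-abelian subgroups of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F36, 14F35; Secondary: 32S22, 32S50, 20F55}

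\begin{document}

\begin{abstract}
A subgroup is co-abelian if it contains the commutator subgroup. We determine which co-abelian subgroups of an irreducible Artin group are quasi-projective, for arbitrary labels and arbitrary corank. For reducible Artin groups we give necessary conditions, and we prove them sufficient under a hypothesis which cannot be omitted. This hypothesis holds for all commutator subgroups and all kernels of integral characters, and it is vacuous for complete graphs with no component $T(4,4,2)$.
\end{abstract}

\maketitle

\section*{Introduction}

Serre's question asks which groups are \emph{quasi-projective}, that is, fundamental groups of smooth connected complex quasi-projective varieties. Artin groups have been a testing ground for it since Kapovich--Millson~\cite{KM} found infinitely many which are not. The right-angled case was settled by Dimca--Papadima--Suciu~\cite{DPS1}. Spherical and affine Artin groups are quasi-projective, and several other families were discarded by Artal--Cogolludo--Matei~\cite{ACM1}. Blasco-Garc\'ia and Cogolludo-Agust\'in~\cite[Theorem~1]{BC} proved that an Artin group with even labels is quasi-projective exactly when its graph is a $2$-join of edgeless graphs, segments, and triangles $T(4,4,2)$.

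The question has also been studied for kernels of characters. The quasi-projective Bestvina--Brady groups are listed in~\cite{DPS2}, and a characterization of quasi-projective Artin kernels is asked for in~\cite{ACM2}. Finiteness properties of such kernels, and of commutator subgroups, are studied in~\cite{EM,Esc}.

In this paper the labels are arbitrary, and the Artin group $\A_\Gamma$ is replaced by any subgroup $K$ containing its commutator subgroup $\A_\Gamma'$. Such a subgroup is called \emph{co-abelian}, and the rank of $\A_\Gamma/K$ is its \emph{corank}. The \emph{$2$-join} of two labeled graphs is their join, with label $2$ on the new edges. A graph is \emph{irreducible} if it is not a $2$-join of two non-empty graphs. Our first result is the following.

\begin{main-thm}\label{thm-irr}
Let $\Gamma$ be an irreducible labeled graph and $K\subset\A_\Gamma$ a co-abelian subgroup of corank $k$. The following are equivalent:
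\begin{enumerate}
\item $K$ is quasi-projective.
\item Some finite index subgroup of $K$ is quasi-K\"ahler.
\item $K$ is finitely presented and one of the following holds:
\begin{enumerate}
\item $K$ is free;
\item $\Gamma$ is spherical;
\item $\Gamma$ is affine with $n+1$ vertices and $k\leq n-2$.
\end{enumerate}
\end{enumerate}
\end{main-thm}

In cases (b) and (c) finite presentability can only fail for the types $I_2(2m)$, $B_3$, $\tilde B_3$, $\tilde C_3$. The exceptions are listed in Remark~\ref{obs-explicit}.

An arbitrary graph is the $2$-join of its irreducible \emph{components} $\Gamma_1,\dots,\Gamma_r$, and $\A_\Gamma=\prod\A_{\Gamma_i}$. For a co-abelian subgroup $K$, let $L_i$ be its projection to $\A_{\Gamma_i}$ and let $g_i$ be the rank of $L_i/(K\cap\A_{\Gamma_i})$.

\begin{main-thm}\label{thm-gen}
Let $\Gamma$ be any labeled graph and $K\subset\A_\Gamma$ a co-abelian subgroup. If some finite index subgroup of $K$ is quasi-K\"ahler, then $K$ is finitely presented and every $L_i$ is quasi-projective. Conversely, these two conditions imply that $K$ is quasi-projective, provided that
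\begin{equation}\tag{$*$}\label{eq-star}
g_i\leq 1\quad\text{whenever $\Gamma_i$ is not complete or $\Gamma_i=T(4,4,2)$.}
\end{equation}
\end{main-thm}

Condition~\eqref{eq-star} holds whenever $K$ has corank at most one or is the product of its projections. It cannot be omitted (Example~\ref{exam-star}), and we do not have a complete criterion when it fails.

For $K=\A_\Gamma$ the theorems require every component to be edgeless, spherical, or affine. With even labels this is the list in~\cite{BC}. These groups are realized by aspherical hypersurface complements, as predicted by \cite[Conjecture~1]{BC}, and hence also by plane curve complements. At the other extreme one obtains the following.

\begin{main-cor}\label{cor-comm}
The group $\A_\Gamma'$ is quasi-projective if and only if each component $\Gamma_i$ satisfies one of the following:
\begin{enumerate}
\item $\A_{\Gamma_i}'$ is free of finite rank;
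\item $\Gamma_i$ is spherical, other than $I_2(2m)$ $(m\geq2)$ and $B_3$;
\item $\Gamma_i$ is affine with at least four vertices, other than $\tilde B_3$, $\tilde C_3$, and $\tilde C_4$.
\end{enumerate}
\end{main-cor}

The positive cases are realized as generic fibers of maps to algebraic tori, an idea used in~\cite{DPS2,ACM2} for products of free groups. We control these fibers by Morse theory of Andreotti--Frankel type; see~\cite{KP} for a related treatment of arrangements. One obstruction comes from relations among logarithmic $1$-forms, in the spirit of web geometry. The other comes from actions of Coxeter groups on trees, which Py~\cite{Py} used to study compact K\"ahler groups.

The paper is organized as follows. Section~\ref{sec-settings} collects definitions and known results. Section~\ref{sec-prelim} gives criteria to compute fundamental groups of generic fibers, which are applied to spherical and affine graphs in section~\ref{sec-real}. The obstructions are found in section~\ref{sec-obs}. Section~\ref{sec-proofs} contains the proofs of the main theorems, and section~\ref{sec-exam} two examples.

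\section{Settings and definitions}\label{sec-settings}

\subsection{Artin groups}
Let $\Gamma$ be a finite simple graph with vertex set $V$ and labels $m_e\geq2$ on its edges. The group $\A_\Gamma$ is generated by $V$, with a relation $uvu\cdots=vuv\cdots$ between words of length $m_e$ for each edge $e=\{u,v\}$. Adding the relations $v^2=1$ gives the Coxeter group $W$, and we write $P=\ker(\A_\Gamma\to W)$. A subset $T\subset V$ generates subgroups $\A_T$ and $W_T$, which are the Artin and Coxeter groups of the induced subgraph~\cite{Lek,Bou}. It is \emph{spherical} if $W_T$ is finite.

We name spherical and affine graphs by their Dynkin types, so $T(4,4,2)=\tilde C_2$. An \emph{affine} graph is always irreducible with $n+1\geq3$ vertices; we regard $\tilde A_1$ simply as an edgeless graph.

The Salvetti complex~\cite{Sal} has fundamental group $\A_\Gamma$ and one cell $e_T$ of dimension $|T|$ for each spherical $T$. It is aspherical if $\Gamma$ is spherical~\cite{Del} or affine~\cite{PS}, and also if $\Gamma$ has no spherical triple or all its complete subgraphs are spherical~\cite{CD}. Its cover with group $P$ has vertex set $W$. We label the edge from $w$ to $wv$ by the reflection $wvw^{-1}$.

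\begin{thm}[{\cite[Theorem 2.2]{GP}, see \cite[proof of Proposition 2.3]{BP}}]\label{thm-retr}
For every $T\subset V$, this cover retracts onto the corresponding cover for $T$, whose fundamental group is $P\cap\A_T$. The retraction collapses every edge whose label is not in $W_T$.
\end{thm}

\begin{thm}[{\cite{BH}, see \cite{Cor}}]\label{thm-BH}
Let $\Gamma$ be irreducible, neither spherical nor affine, with $|V|\geq3$. In the Tits representation on $\RR^V$, the group $W$ is Zariski dense in the group of isometries of the Tits form which fix its kernel pointwise. This form has rank at least $3$.
\end{thm}

In particular, such a group $W$ is not virtually abelian, and the orbit of a root under any finite index subgroup spans $\RR^V$.

\subsection{Co-abelian subgroups}
For a co-abelian subgroup $K$ of a finitely generated group $G$, let $\Ann K\subset H^1(G;\QQ)$ be the space of characters vanishing on $K$. Its dimension is the corank of $K$, and $K$ has finite index in the common kernel of these characters. We write $e(Y)$ for the Euler characteristic of $Y$.

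\begin{lem}\label{lem-fp}\mbox{}
\begin{enumerate}
\item Let $K$ be a finitely presented co-abelian subgroup of a finitely presented group $G_1\times G_2$. Then every subgroup containing $K$ is finitely presented, and so is the projection of $K$ to $G_1$.
\item Let $Y$ be a finite aspherical complex and $\chi:\pi_1(Y)\to\ZZ$ a non-zero character with finitely presented kernel. For any field $\Bbbk$, the homology of $Y$ with coefficients $\Bbbk(t)$ twisted by $t^\chi$ vanishes in degrees $\leq2$. In particular, $e(Y)=0$ if $\dim Y\leq2$.
\end{enumerate}
\end{lem}

\begin{proof}
A subgroup containing $K$ has finitely generated abelian quotient by $K$. The projection to $G_1$ is a retract of $KG_2$. This proves (1). In (2), the homology of the infinite cyclic cover is finite dimensional in degrees $\leq2$, hence torsion over $\Bbbk[t^{\pm1}]$.
\end{proof}

\subsection{Discriminant complements}
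Let $\Gamma$ be irreducible spherical with $n$ vertices, or affine with $n+1$ vertices. Then $W$ acts on $\CC^n$ with quotient isomorphic to $\CC^n$ \cite{Bou}. In the affine case this is the quotient of an algebraic torus by the finite Weyl group. The complement $X_\Gamma$ of the image of the mirrors is homotopy equivalent to the Salvetti complex, and the vertices of $\Gamma$ are represented by meridians~\cite{Lek,Sal}.

Thus $X_\Gamma=\CC^n\setminus\{\Delta_1\cdots\Delta_b=0\}$, with one irreducible polynomial for each conjugacy class of reflections. A character $\chi$ taking the value $\chi_j$ on the $j$-th class is represented by $\omega_\chi=\sum\chi_j\dlog\Delta_j$. One has $b=3$ for $\tilde C_n$; $b=2$ for $B_n$, $F_4$, $I_2(2m)$, $\tilde B_n$, $\tilde F_4$, $\tilde G_2$; and $b=1$ otherwise.

\begin{lem}\label{lem-dom}
If $\Gamma\neq\tilde C_2$, then $\Delta_1,\dots,\Delta_b$ are algebraically independent.
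\end{lem}

\begin{proof}
Their common zeros are the orbits whose stabilizer contains reflections of all $b$ classes. Such orbits exist, because $b\leq n$ and any $n$ vertices are spherical. They form a set of codimension at least $b$. Hence $(\Delta_1,\dots,\Delta_b)$ is dominant.
\end{proof}

\subsection{Quasi-K\"ahler groups and pencils}\label{sec-pencils}
A \emph{quasi-K\"ahler} manifold is the complement $X$ of a normal crossing divisor in a connected compact K\"ahler manifold $\bar X$. A \emph{pencil} is a holomorphic surjection from $X$ onto a smooth algebraic curve $C$, meromorphic on $\bar X$, with connected generic fiber $F$. It gives an exact sequence
\begin{equation}\label{eq-pencil}
\pi_1(F)\to\pi_1(X)\to S\to1,
\end{equation}
where $\pi_1(F)$ is finitely generated and $S$ is the orbifold group of $C$ determined by the multiple fibers \cite[\S5]{Cat}. If $e(C)<0$, then $S$ is Fuchsian, so its non-trivial elements have cyclic centralizers.

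\begin{prop}\label{prop-pencil}
Every surjection $\phi$ from $\pi_1(X)$ onto a non-abelian free group $\FF$ factors through the group $S$ of a pencil with $e(C)<0$.
\end{prop}

\begin{proof}
The characters pulled back from $\FF$ form a subtorus of the first characteristic variety. By \cite[Proposition V.1.7]{Ara}, they are all pulled back from the base of one pencil with $e(C)<0$. So $\phi(\pi_1(F))$ is a finitely generated normal subgroup of $\FF$ contained in $\FF'$, and is therefore trivial.
\end{proof}

By Hodge theory, $H^1(X;\CC)$ is functorially the direct sum of $H^{0,1}(\bar X)$ and the space of logarithmic $1$-forms, which are closed. Let $\eta(x)$ be the logarithmic component of $x\in H^1(X;\RR)$. The map $\eta$ is $\RR$-linear and injective, since $H^{0,1}(\bar X)$ contains no non-zero real class. If $x$ comes from the base of a pencil, so does $\eta(x)$.

\begin{obs}\label{obs-indep}
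Let $\phi_1,\phi_2$ be as in Proposition~\ref{prop-pencil}, and suppose that $(\phi_1,\phi_2)$ is injective on a subgroup $\ZZ^2$. Then the two pencils have different generic fibers, because $S$ contains no $\ZZ^2$. We call such pencils \emph{independent}. Non-zero forms pulled back from their bases have non-zero wedge product, and a meromorphic function pulled back from both bases is constant.
\end{obs}

\section{Preliminaries}\label{sec-prelim}

\subsection{Exact maps to tori}
Call a continuous map a \emph{$1$-equivalence} if it is bijective on $\pi_0$ and on all fundamental groups. Let $X$ be a smooth connected quasi-projective variety and $f:X\to\TT=(\CC^*)^k$ a morphism. It is a fiber bundle over a dense Zariski open set $\TT^\circ$. Let $\tilde X$ be the pull-back to $X$ of the universal cover $\CC^k\to\TT$. The fibers of $f$ are also the fibers of $\tilde X\to\CC^k$.

\begin{dfn}
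The map $f$ is \emph{exact} if the inclusion of its generic fiber in $\tilde X$ is a $1$-equivalence. In this case $\ker f_*$ is the fundamental group of a component of that fiber, so it is quasi-projective.
\end{dfn}

A map is a $1$-equivalence if and only if its pull-back to a surjective cover is one. This gives the following properties.
\begin{enumerate}
\item[(E1)] Exactness is unaffected, in both directions, by finite \'etale covers of $X$ and by isogenies and translations of $\TT$. A subspace of $H^1(X;\QQ)$ spanned by classes of units is called exact if units representing a basis define an exact map.
\item[(E2)] If $f'$ is exact and $f''$ is exact on each component of the generic fiber of $f'$, then $(f',f'')$ is exact.
\item[(E3)] If $B\subset\TT^\circ$ is a deformation retract of $\TT$ and $f^{-1}(B)\subset X$ is a $1$-equivalence, then $f$ is exact.
\end{enumerate}

\begin{lem}\label{lem-glue}
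Let $a:X\to\CC^*$ and $b:Y\to\CC^*$ be non-constant. If $\ker a_*$ or $\ker b_*$ is finitely generated, then $a/b:X\times Y\to\CC^*$ is exact. Otherwise $\ker(a/b)_*$ is not finitely presented.
\end{lem}

\begin{proof}
Factor $a$ through a pencil $X\to C$. The curve $C$ has at least two punctures, so $S$ is either $\ZZ$ or virtually free of rank $\geq2$. In the second case $\ker a_*$ is not finitely generated. In the first case $C\cong\CC^*$ and $C\to\CC^*$ is a cover. By~\eqref{eq-pencil}, $\ker a_*$ is then finitely generated, and $(X,U_X)$ is $1$-connected for $U_X=\{|a|\leq\delta\}$ with $\delta$ small. The same dichotomy holds for $b$, with a group $S'$.

If neither kernel is finitely generated, $\ker(a/b)_*$ maps with finitely generated kernel onto the kernel of a non-zero character of $S\times S'$. The latter is not finitely presented, by Lemma~\ref{lem-fp}(2) applied to a product of two graphs.

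Suppose, by symmetry, that $\ker a_*$ is finitely generated. Put $U_Y=\{|b|\geq\delta^{-1}\}$. The pair $(Y,U_Y)$ is $0$-connected. Hence $(X\times Y,U')$ is $2$-connected, where $U'=U_X\times Y\cup X\times U_Y$. This set contains $U=\{|a/b|\leq\delta^2\}$. For small $\delta$, local triviality gives a flow on $X$ which never increases $\log|a|$ and decreases it at unit speed on $U_X$. There is a similar flow for $-\log|b|$. The product flow preserves $U$ and $U'$ in positive time, and carries each compact subset of $U'$ into $U$. So $U\subset U'$ is a weak equivalence and (E3) applies.
\end{proof}

\subsection{A Morse-theoretic criterion}
Let $X=\bar X\setminus D$, where $\bar X\subset\PP^N$ is smooth and $D$ is the zero divisor of a section $s$ of a Hermitian line bundle. Let $\omega$ be a linear combination of logarithmic differentials of units. If $\theta$ is a germ of holomorphic vector field tangent to $D$, then $\omega(\theta)$ is holomorphic. We define the Zariski closed set
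\[
Z(\omega)=\{x\in\bar X\mid\omega(\theta)(x)=0\text{ for all such germs $\theta$ at $x$}\}.
\]

\begin{obs}\label{obs-euler}
Suppose that, near $x$, the divisor $D$ is the union of a central hyperplane arrangement in some of the coordinates and a divisor defined by the others. The Euler field $\theta$ of the first coordinates is tangent to $D$, and $\omega(\theta)(x)$ is the sum of the residues along the arrangement. This sum must vanish if $x\in Z(\omega)$.
\end{obs}

Given $f=(f_1,\dots,f_k):X\to\TT$, put $h=(\log|f_1|,\dots,\log|f_k|)$ and $\omega_\xi=\sum\xi_l\dlog f_l$ for $\xi\in\RR^k$. Choose a smooth modification $\pi:\hat X\to\bar X$, an isomorphism over $X$, with simple normal crossing boundary, on which $f$ extends to $\hat f:\hat X\to(\PP^1)^k$. Then $h$ is proper on $\hat X_0=\hat f^{-1}(\TT)$. Shrink $\TT^\circ$ so that, over it, $\hat f$ is a submersion on every stratum.

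Choose $y_0\in\RR^k$ such that the closed ball of radius $2$ about $y_0$ misses the amoeba of $\TT\setminus\TT^\circ$. Such points form a non-empty open set. Put
\[
r(x)=|h(x)-y_0|,\qquad\xi(x)=(h(x)-y_0)/r(x).
\]
For $\xi\in S^{k-1}$ let $\hat Z_\xi\subset\hat X_0$ be the zero set of $\omega_\xi$ as a section of the logarithmic cotangent bundle. The function $\langle\xi,h\rangle$ is locally constant on this algebraic set, so it takes finitely many values there. Define
\[
C_\xi=Z(\omega_\xi)\cap\pi\bigl(\{x\in\hat Z_\xi\mid r(x)\geq2,\ \xi(x)=\xi\}\bigr),\qquad C=\{(x,\xi)\mid x\in C_\xi\}.
\]
The \emph{index} of a critical point is the number of negative eigenvalues of the Hessian.

\begin{lem}\label{lem-morse}
The set $C$ is compact. Let $\varphi(x)=-\log\|s(x)\|+\psi(x,\xi(x))$, with $\psi$ smooth on $\bar X\times S^{k-1}$, and consider the critical points $x$ of $r+\eps\varphi$ with $r(x)\geq2$. As $\eps\to0^+$, the pairs $(x,\xi(x))$ accumulate only on $C$. If for small $\eps>0$ all these points have index $\geq3$, then $f$ is exact.
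\end{lem}

\begin{proof}
A Hermitian metric on the logarithmic tangent bundle of $\hat X$ gives a complete metric on $X$, for which $d\varphi$ is bounded on $\{r\geq1\}$. Note that $2\partial r=\omega_{\xi(x)}$ at $x$.

Near a point of $\hat X$ with boundary coordinates $z_i$ one has $h=\sum a_i\log|z_i|+O(1)$, where we keep only the non-zero $a_i\in\ZZ^k$. Since $\hat f$ is a morphism, no coordinate takes opposite signs on two of the $a_i$. Hence $\sum|\log|z_i||=O(r+1)$. On the other hand
\[
r=\langle\xi,h-y_0\rangle\leq\max_i|\langle\xi,a_i\rangle|\sum_i|\log|z_i||+O(1).
\]
The numbers $\langle\xi,a_i\rangle$ are residues of $\omega_\xi$. So $|dr|$ is bounded away from zero on $\{r\geq R\}$ for some $R$. The same holds on $\{1\leq r\leq2\}$ by the choice of $y_0$.

It follows that $C$ is compact, and that any limit $\hat x\in\hat X$ of critical points lies in $\hat Z_\xi$ for $\xi=\xi(\hat x)$. If $\theta$ is tangent to $D$ at $\pi(\hat x)$, then $\theta(\varphi)$ is bounded. Passing to the limit in $\theta(r+\eps\varphi)=0$ gives $\pi(\hat x)\in Z(\omega_\xi)$.

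Add a constant so that $\varphi\geq0$. Let $\beta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $H=r+\eps\beta(r)\varphi$. Then $\{H\leq1\}=\{r\leq1\}$ and
\[
dH=(1+\eps\beta'\varphi)\,dr+\eps\beta\,d\varphi.
\]
For small $\eps$ this is bounded away from zero when $1\leq r\leq2$ or $r\geq R$. On the compact set $\{2\leq r\leq R\}\subset\hat X_0$, the logarithmic form $\partial H$ has non-zero residue along each boundary component. Thus, on $\{r\geq1\}$, the norm $|dH|$ is bounded away from zero outside a compact subset of $X$.

A small compactly supported perturbation makes $H$ a Morse function there, with finitely many critical points, all of index $\geq3$. As the metric is complete, $X$ is obtained up to homotopy from $\{r\leq1\}$ by attaching cells of dimension $\geq3$. Now apply (E3).
\end{proof}

We will use the standard fact that the index is at least $d$ if the Levi form is negative definite on a complex subspace of dimension $d$.

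\begin{cor}\label{cor-morse}
Suppose that $C_\xi$ misses a hyperplane of $\PP^N$ for all but finitely many $\xi$, and misses a linear subspace of codimension $z+1$ for the remaining ones. If $\dim X-k-z\geq2$, then $f$ is exact.
\end{cor}

\begin{proof}
If $C_\xi$ misses $\{\ell_0=\dots=\ell_z=0\}$, take a smooth function $\psi_\xi$ equal to $\log(\|x\|^2/\sum|\ell_i|^2)$ near $C_\xi$. There its Levi form agrees with the Fubini--Study form on a subspace of codimension $\leq z$, and on the whole tangent space in the case of a hyperplane. By compactness of $C$, the same function works for nearby directions.

Choose these neighborhoods in $S^{k-1}$ pairwise disjoint for the exceptional directions. Take a finite subordinate partition of unity $\lambda_m$, and put $\psi=-\kappa\sum\lambda_m(\xi)\psi_{\xi_m}(x)$ with $\kappa$ large.

At a point $x$, the forms $\omega_{\xi'}$ with $\xi'\perp\xi(x)$ vanish on a complex subspace of dimension $\geq\dim X-k+1$. Since $h$ is pluriharmonic, the Levi forms of $r$ and of $\lambda_m(\xi(x))$ vanish on it, as do the differentials of the latter functions. Near $C$, the Levi form of $r+\eps\varphi$ is therefore negative definite on a subspace of dimension $\geq\dim X-k+1-z\geq3$.
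\end{proof}

\section{Spherical and affine graphs}\label{sec-real}

\subsection{Resonant characters}
For $\tilde C_n$, the space $X_\Gamma$ consists of the unordered configurations $\{t_1,\dots,t_n\}$ in $\CC\setminus\{0,1\}$, and
\begin{equation}\label{eq-selberg}
\omega_\chi=2c\sum_{i<j}\dlog(t_i-t_j)+a_0\sum_i\dlog t_i+a_1\sum_i\dlog(t_i-1).
\end{equation}
Here $\chi$ takes the values $(a_0,c,\dots,c,a_1)$ along the Dynkin diagram. The torus coordinates are given by $t_i=(z_i+1)^2/4z_i$. For $\tilde B_n$ the same formula holds on the adjoint torus with $a_0=0$, and $t_i=0$ is no longer a mirror. Put $a_\infty=-a_0-a_1-(2n-2)c$.

\begin{dfn}
A real character of type $\tilde B_n$ or $\tilde C_n$ is \emph{resonant} if $c\neq0$ and $-a_p/c\in\{0,\dots,n-1\}$ for $p=0,1,\infty$. The other affine types have no resonant characters.
\end{dfn}

Up to scaling there are finitely many resonant characters.

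\begin{lem}\label{lem-zero}
Let $\Gamma$ be affine. There is a variety $X=\bar X\setminus D$ sharing a finite \'etale cover with $X_\Gamma$, to which the forms $\omega_\chi$ descend, with the following property. For real $\chi\neq0$ the set $Z(\omega_\chi)$ is finite, unless $\chi$ is resonant. In that case it has dimension $\leq1$ and meets $D$ in a finite set.
\end{lem}

\begin{proof}
Write $Z=Z(\omega_\chi)$. For $\tilde B_n$ and $\tilde C_n$ take $\bar X=(\PP^1)^n$ with coordinates $z_i$, and put $a_p=0$ for $p\neq0,1,\infty$. Suppose that exactly $m\geq1$ of the $t_i$ equal $p$ at a point of $Z$. The Euler field in these variables $t_i-p$ (or $1/t_i$ if $p=\infty$) lifts to a holomorphic field tangent to $D$. Evaluating~\eqref{eq-selberg} on it gives
\[
a_p+(m-1)c=0.
\]
If $\chi$ is not resonant, this has no solution for some $p\in\{0,1,\infty\}$. Then $Z$ is complete and lies in the affine set where all $t_i\neq p$, so it is finite.

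If $\chi$ is resonant, $m$ is determined by $p$. On an irreducible component of $Z\cap\bigcup_i\{t_i=p\}$, each $t_j$ is then either identically $p$ or never $p$, hence constant. So $Z$ meets this ample divisor in a finite set, and $\dim Z\leq1$. Since $m=1$ for $p\neq0,1,\infty$, the set $Z\cap D$ is finite.

For the other types let $\bar X$ be the smooth toric compactification of the adjoint torus given by the Weyl chambers. Up to the Weyl group, it is covered by the chart $\CC^n$ with coordinates $x_i=e^{-\alpha_i}$, where the $\alpha_i$ are the simple roots. In this chart
\[
\omega_\chi=\sum_{\alpha>0}\chi_\alpha\dlog\frac{(1-x^\alpha)^2}{x^\alpha},
\]
and $\chi_\alpha$ depends only on the length of $\alpha$. By Remark~\ref{obs-euler}, if $Z$ meets $\{x_i=0\}$ then the $i$-th coordinate of $\sum\chi_\alpha\alpha$ vanishes. If no coordinate vanishes, $Z$ lies in the torus and is finite. This covers the simply-laced types.

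Let $a$ and $b$ be the values on long and short roots. The coordinates are proportional to $5a+3b$, $3a+2b$, $4a+3b$, $6a+5b$ for $F_4$, and to $3a+2b$, $2a+b$ for $G_2$. In an irreducible root subsystem, the ratio of long to short roots is $1:0$, $0:1$, or $1:1$; for $F_4$ one must also allow $2:1$, $1:2$, $3:1$, $1:3$. So if some coordinate vanishes, no irreducible subsystem has residue sum zero, and $Z$ misses the closure of the mirrors by Remark~\ref{obs-euler}. This closure is ample, because the Newton polytope of $\prod(1-x^\alpha)$ has the Weyl fan as its normal fan. Again $Z$ is finite.
\end{proof}

\begin{lem}\label{lem-res}
The kernel of a resonant character of type $\tilde B_3$ or $\tilde C_3$ is not finitely presented.
\end{lem}

\begin{proof}
Take $c=1$ and a field $\Bbbk$ of characteristic $2$. The twisted differential of the Salvetti complex is $\partial e_T=\sum_{v\in T}(p_T/p_{T\setminus v})\,e_{T\setminus v}$ \cite{Sal}. Here $p_T$ is the multivariable Poincar\'e polynomial of $W_T$, and the polynomial quotient is evaluated at $t^\chi$. For $B_m$ one has
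\[
p_T=\prod_{i=0}^{m-1}(1+q+\dots+q^i)(1+Qq^i).
\]
For $\tilde B_3$ resonance means $a_1=-2$. For $\tilde C_3$, M\"obius transformations permute $a_0,a_1,a_\infty$, so we may assume that $a_0=a_1\in\{-2,-1\}$.

If $a_1=-2$, then $1+Qq^2=0$, and the two cells of type $B_3$ are cycles. If $a_0=a_1=-1$, then $1+Qq=0$, and the boundaries of all four $3$-cells lie in the span of the two cells of type $B_2$. In both cases $\dim H_3\geq2$. The Euler characteristic is $1-4+6-4=-1$, so $H_2\neq0$. Apply Lemma~\ref{lem-fp}(2).
\end{proof}

\subsection{Exactness for affine graphs}
The next result includes the case where $Y$ and $\TT'$ are points, which is all that Theorem~\ref{thm-irr} needs.

\begin{prop}\label{prop-affine}
Let $\Gamma\neq\tilde C_2$ be affine with $n+1$ vertices, and let $a:X_\Gamma\to\TT$ be given by units with linearly independent classes. Let $Y$ be smooth, connected and quasi-projective, and let $b:Y\to\TT'$ be a dominant morphism to a subtorus of codimension $j\leq n-2$. If $n=3$, assume that no character of $\TT/\TT'$ pulls back to a resonant one. Then $a/b:X_\Gamma\times Y\to\TT$ is exact.
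\end{prop}

\begin{proof}
By (E1) we may replace $X_\Gamma$ by the variety $X$ of Lemma~\ref{lem-zero}. Passing to finite covers of $\TT$ and $Y$, we may assume that $a_*$ is surjective. By Lemma~\ref{lem-dom}, $a$ is dominant. Write $\TT=(\CC^*)^j\times\TT'$, $\TT'=(\CC^*)^g$, and $a=(a',a'')$.

\emph{Step 1: $Y$ is an affine open subset $\Omega\subset\TT'$.} For $(x,v)\in X\times\Omega$ put $u=a''(x)/v$. In the coordinates $(x,u)$, the variety $X\times\Omega$ is the complement of a divisor in $\bar X\times(\PP^1)^g$, and the map is $(a'(x),u)$. We apply Corollary~\ref{cor-morse} in the Segre embedding. Here $\dim(X\times\Omega)-\dim\TT=n-j$.

A vector field tangent to $D$ lifts to $\bar X\times\TT'$ by keeping $v$ constant. The lift is holomorphic and tangent to the new divisor. Hence $C_\xi\subset Z(\omega_\chi)\times\TT'$, where $\chi=a^*\xi\neq0$. Since $\TT'$ is affine, it suffices to check the hypotheses on the projection $C'_\xi$ of $C_\xi$ to $\bar X$. By Lemma~\ref{lem-zero}, this set is finite except in finitely many resonant directions, where it lies in a curve. If $j\leq n-3$ we conclude with $z=1$.

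Let $j=n-2$. We show that, for generic $y_0$, the set $C'_\xi$ misses a hyperplane also for resonant $\xi$. Such directions occur only if $n\geq3$. By hypothesis there is an index $l\leq j$ such that $\xi$ is not proportional to the $l$-th coordinate vector. Let $a_l$ be the $l$-th component of $a'$.

On $\hat Z_\xi$ the function $\langle\xi,h\rangle$ takes finitely many values, independent of $y_0$. So $h\in y_0+\RR\xi$ takes finitely many values at the points defining $C_\xi$. In particular $|a_l|$ takes finitely many values on $C'_\xi\cap X$.

Consider a curve in $Z(\omega_\chi)$; only finitely many of its points lie on $D$. If $a_l$ is not constant on it, it meets $C'_\xi$ inside a real semialgebraic set of dimension $\leq1$. If $a_l$ is constant on it and it meets $C'_\xi\cap X$, then the line $y_0+\RR\xi$ meets one of finitely many fixed affine subspaces of codimension $2$. A generic $y_0$ avoids this. Thus $C'_\xi$ lies in a semialgebraic set of real dimension $\leq1$, and misses a generic hyperplane. We conclude with $z=0$.

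\emph{Step 2: the general case.} Choose an aspherical affine open set $\Omega\subset\TT'$, for instance an Artin neighborhood, over which $b$ is a fiber bundle. Put $Y^\circ=b^{-1}(\Omega)$. Pull this bundle back along the $1$-equivalence of Step~1. In the two homotopy sequences the connecting maps from $\pi_2$ vanish, because they factor through $\pi_2(\Omega)=0$. So the result is again a $1$-equivalence, that is, $a/b$ is exact on $X\times Y^\circ$. Its generic fiber $F^\circ$ is connected, with fundamental group $K^\circ=\ker(\pi_1(X)\times\pi_1(Y^\circ)\to\pi_1(\TT))$.

The generic fiber $F\subset X\times Y$ is smooth, and transverse to the strata of $X\times(Y\setminus Y^\circ)$. So $F^\circ$ is dense in $F$. As $a$ is dominant, $F$ meets $X\times R$ for every irreducible divisor $R\subset Y\setminus Y^\circ$. Hence $\pi_1(F)$ is obtained from $K^\circ$ by killing elements $(1,\mu)$, with $\mu$ a meridian of some $R$, and every $R$ occurs. Since $K^\circ$ surjects onto $\pi_1(Y^\circ)$, these elements normally generate $1\times\ker(\pi_1(Y^\circ)\to\pi_1(Y))$. Therefore $\pi_1(F)=\ker(a/b)_*$.
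\end{proof}

\subsection{Exactness for spherical graphs}\label{sec-sph}
Let $\Gamma$ be irreducible spherical, $M$ the complement of the mirrors, and $\PP M$ its projectivization, which is aspherical and affine. Let $\Phi=\{\prod_{\alpha>0}\alpha=1\}$ be the Milnor fiber. There are finite \'etale covers $\CC^*\times\Phi\to X_\Gamma$ and $\Phi\to\PP M$. The characters of $\A_\Gamma$ vanish on $\Phi$ if $b=1$. If $b=2$ they span one line on $\Phi$, generated by the class $\chi_0$ of a non-constant monomial $f$ in $\Delta_1,\Delta_2$ of degree zero.

\begin{prop}\label{prop-sph}
For $I_2(2m)$ and $B_3$, the kernel of $\chi_0$ on $\pi_1(\PP M)$ is not finitely presented. For $B_n$ with $n\geq4$ and for $F_4$, the map $f:\PP M\to\CC^*$ is exact.
\end{prop}

\begin{proof}
In the first two cases $\PP M$ is homotopy equivalent to a complex of dimension $\leq2$, with Euler characteristic $2-2m$ or $8$. Lemma~\ref{lem-fp}(2) applies. For $B_n$, the functions $t_i=x_i^2/x_n^2$ make $\PP M$ a finite cover of $X_{\tilde C_{n-1}}$. In~\eqref{eq-selberg} the class $\chi_0$ has $a_1=2c$, so it is not resonant, and Proposition~\ref{prop-affine} applies.

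For $F_4$ take $\bar X=\PP^3$ and $f=\prod_{\rm long}\alpha^2/\prod_{\rm short}\alpha^2$. The set $Z=Z(\dlog f)$ will contain curves, so we use Lemma~\ref{lem-morse} directly.

\emph{Coordinates} (compare~\cite{Arn}). Let $e_i$ be the elementary symmetric functions of $x_1^2,\dots,x_4^2$, and put
\[
Q=(y-e_2+e_1^2/4)(y^2-4e_4),\qquad\ell=e_1y/2-e_3.
\]
Then $Q-\ell^2$ is the resolvent cubic, with roots $x_1^2x_2^2+x_3^2x_4^2$ and its conjugates. Its discriminant is $\prod(x_i^2-x_j^2)^2$. The discriminant of $Q$ is a constant times $\prod x_i^2\prod(x_1\pm x_2\pm x_3\pm x_4)^2$. So we may take $f=\disc(Q-\ell^2)/\disc Q$. Since $e_1,e_2,e_3,x_1x_2x_3x_4$ are basic invariants of $D_4$, the pair $(Q,\ell)$ modulo translation of $y$ gives local coordinates on $M$. After a translation, $Q=y^3+py+q$ and $\ell=vy+v'$, where $v,v',p,q$ are forms of degrees $2,6,8,12$.

\emph{The set $Z$.} By Remark~\ref{obs-euler}, a point of $Z\cap D$ has stabilizer of type $B_2$. Each line fixed by such a subgroup contains a point of type $B_3$, which is not in $Z$. So $Z\cap D$ is finite.

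Consider a critical point in $M$ with $v\neq0$. Translate so that $\ell=vy$. The two cubics are $y^3+Ay^2+By+C$ and $y^3+A'y^2+By+C$, where $A\neq A'$, and $(A,A',B,C)$ are local coordinates. Write $\delta(A,B,C)$ for the discriminant. Then $\delta_A$ vanishes at both cubics, and $\mu=\delta_B/\delta$, $\nu=\delta_C/\delta$ take the same values at both. Translation invariance and homogeneity of $\delta$ give
\[
2A\mu+B\nu=0=2A'\mu+B\nu,\qquad 2B\mu+3C\nu=6.
\]
So $\mu=0$, $C\nu=2$, and $B=0$. Then $\delta_A=-12A^2C$ forces $A=A'=0$, a contradiction. If $v=0$ and $v'\neq0$, the constant terms $q$ and $q-v'^2$ vary independently, and both vanish at a critical point, which is absurd. Hence $Z$ lies in the union of a finite set and the curve $Z_1=\{v=v'=0\}$.

\emph{Special points.} Call a point of $Z_1$ special if $p=0$. There $q\neq0$, so it lies in $\PP M$, and $(p,v,v')$ are coordinates on the slice $q=1$. Up to terms of order four in $(v,v')$, the function $\log f$ is a unit times $18pv^2-24p^2vv'-54v'^2$. The splitting lemma in $v'$ gives coordinates $(u,v,w)$ with
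\[
\log f=uv^2+w^2,\qquad Z_1=\{v=w=0\},
\]
in which $p|_{Z_1}$ is a unit times $u$.

\emph{The Morse function.} With Fubini--Study norms, $\varphi_0=-\log\|s\|+4\log\|p\|$ has negative definite Levi form, as $\deg s=24<32$. Near a special point, $\varphi_0|_{Z_1}$ has positive radial derivative for $0<|u|\leq\rho$, with $\rho$ small. There we replace $\varphi_0$ by
\[
\lambda\varphi_0+(1-\lambda)(|u|^2+\re v-\kappa).
\]
Here $\lambda(|u|)$ increases from $0$ on $[0,\rho/2]$ to $1$ near $\rho$, and $\kappa$ is large. The radial derivative on $Z_1$ stays positive. This defines $\varphi$ on a thin neighborhood of $Z_1$. Extend it as in Lemma~\ref{lem-morse}, with negative definite Levi form near the remaining points of $Z$. Take $y_0$ so negative that $r=h-y_0$ at the critical points.

Critical points near a point where the Levi form is negative definite have index $\geq3$. None accumulate on $0<|u|\leq\rho$. Indeed, $u\partial_u-\frac12v\partial_v$ annihilates $f$, so $u\partial_u\varphi$ would vanish at the limit. Near $u=0$ the function is, up to a constant,
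\[
\re(uv^2+w^2+\eps v)+\eps|u|^2.
\]
At a critical point $2uv=-\eps$, so the Hessian in $(v,w)$ is non-degenerate of index $2$. Eliminating $v,w$ leaves $\eps|u|^2-\re(\eps^2/4u)$. Its only critical point has $u<0$, and is a non-degenerate maximum in the angular direction. So the total index is $3$, and $f$ is exact.
\end{proof}

\section{Obstructions}\label{sec-obs}
In this section $K\subset\A_\Gamma$ is co-abelian and has a quasi-K\"ahler subgroup $G$ of finite index. We may replace $G$ by any finite index subgroup. By Lemma~\ref{lem-fp}(1), the projection $L_1$ is finitely presented.

\subsection{Affine components}
\begin{prop}\label{prop-obs-aff}
If $\Gamma_1$ is affine with $n+1$ vertices, then $L_1$ has corank at most $n-2$.
\end{prop}

\begin{proof}
Suppose that $E=\Ann L_1$ has dimension $\geq n-1$. For $n=2$ the Salvetti complex has Euler characteristic $1$, contradicting Lemma~\ref{lem-fp}. For $\tilde B_3$ the space $E$ contains a resonant character, contradicting Lemma~\ref{lem-res}. This leaves $\tilde C_3$ and $\tilde C_4$.

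Let $M$ be the space of ordered configurations $(t_1,\dots,t_n)$ in $\CC\setminus\{0,1\}$. We may assume that $G=\pi_1(X)$ projects into $\pi_1(M)$. The kernel of $H^1(M;\RR)\to H^1(X;\RR)$ is $E\otimes\RR$, which consists of symmetric classes. As $n\geq3$, the classes of the five functions
\[
t_i,\quad t_i-1,\quad t_j,\quad t_j-1,\quad t_i-t_j
\]
remain linearly independent on $X$. Their images $\alpha_i,\beta_i,\alpha_j,\beta_j,\gamma_{ij}$ under $\eta$ are closed forms, linearly independent over $\RR$.

Each of the maps $t_i$, $t_i/t_j$, $(t_i-1)/(t_j-1)$ from $M$ to $\CC\setminus\{0,1\}$ is surjective on fundamental groups. The image of $L_1\cap\pi_1(M)$ is co-abelian, of corank zero by the previous paragraph. So the image of $G$ has finite index, and each map determines a pencil on $X$.

The pencils of $t_i$ and $t_j$ are independent. To see this, keep $t_j$ outside a small disc about $0$ and all other points inside it. Let $x$ be a meridian of $t_i=0$ times the inverse of a meridian of $t_l=0$, where $l\neq i,j$. Let $y$ be a non-trivial commutator of two loops of $t_j$. These commuting elements lie in $\A_{\Gamma_1}'\subset K$, and Remark~\ref{obs-indep} applies to suitable powers of them.

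Put $\tau_i=\beta_i/(\beta_i-\alpha_i)$ and $\nu_i=\tau_i\alpha_i=(\tau_i-1)\beta_i$. These are a meromorphic function and a non-zero closed meromorphic form, both coming from the base of the pencil of $t_i$. The other two pencils give
\[
(\gamma_{ij}-\alpha_j)\wedge(\alpha_i-\alpha_j)=0=(\gamma_{ij}-\beta_j)\wedge(\beta_i-\beta_j).
\]
Thus $\gamma_{ij}=\lambda\nu_i+\mu\nu_j$, with $\lambda\tau_i+\mu\tau_j=1=\lambda(\tau_i-1)+\mu(\tau_j-1)$. It follows that $\tau_i\not\equiv\tau_j$ and
\[
\gamma_{ij}=\frac{\nu_i-\nu_j}{\tau_i-\tau_j}.
\]
Write $d\tau_i=\kappa_i\nu_i$. The equation $d\gamma_{ij}=0$ gives $\kappa_i=\kappa_j$, so all $\kappa_i$ equal one constant $\kappa$. If $\kappa=0$, our five forms lie in $\CC\nu_i+\CC\nu_j$, which has real dimension four. Hence $\kappa\neq0$.

On an open subset of $X$, the map $\tau=(\tau_1,\dots,\tau_n)$ takes values in $M$ and has rank $\geq2$. Moreover $\tau^*\omega_\chi=\kappa\,\eta(\chi)=0$ for $\chi\in E$. So the units representing $E$ have a common level set of dimension $\geq2$.

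This is impossible. We may shrink $E$ to dimension $n-1$. In terms of $Q=\prod(t-t_i)$, the units are $(\disc Q)^cQ(0)^{a_0}Q(1)^{a_1}$. If $c$ vanishes on $E$, then $n=3$ and the level sets are curves. Otherwise the units with $c=0$ cut out surfaces. The closures of their components are invariant under $Q\mapsto Q+\lambda R$, where $R$ has degree $n-1$ and simple roots including $0$ and $1$. Since $\disc(Q+\lambda R)$ has degree $2n-2$ in $\lambda$, a unit with $c\neq0$ is constant on none of these components.
\end{proof}

\subsection{The remaining components}
The following construction is well known, see~\cite{DJ,MV,Py}. We include the properties that we need.

\begin{lem}\label{lem-tree}
Let $W$ be as in Theorem~\ref{thm-BH}. Every finite index subgroup of $W$ contains a finite index subgroup $W_1$ which acts faithfully, minimally, and without inversions on a tree $\cT$, so that $W_1\backslash\cT$ is a finite graph with non-abelian fundamental group.
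\end{lem}

\begin{proof}
Let $\Lambda$ be the span of the roots over the ring generated by the algebraic integers $2\cos(\pi/m_e)$. It is a free abelian group of finite rank. The kernel $W_0$ of the action on $\Lambda/3\Lambda$ is torsion-free by Minkowski's lemma, and sends no root to its negative.

Fix a simple root $\alpha$ with reflection $\sigma$. The walls of the roots in $W_0\alpha$ are pairwise disjoint in the interior of the Tits cone. Indeed, if those of $\alpha$ and $w\alpha$ meet there, then $\sigma w\sigma w^{-1}\in W_0$ has finite order, so it is trivial. Let $\cT$ be the tree dual to this locally finite family of walls.

Since $W_0\alpha$ spans $\RR^V$, the group $W_0$ acts faithfully on $\cT$. The group $\langle W_0,\sigma\rangle$ is transitive on oriented edges, so $\cT$ is regular. Its valence is $\geq3$, as $W$ is not virtually cyclic. The product of the reflections in two distinct edges is hyperbolic, with axis through both. Hence all finite index subgroups of $W_0$ act minimally.

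Take $W_1\subset W_0$ normal in $W$, inside the given subgroup, and inside a congruence subgroup so deep that three chosen edges at one vertex are inequivalent. Then every vertex of $W_1\backslash\cT$ has valence $\geq3$.
\end{proof}

\begin{prop}\label{prop-obs-gen}
If $\Gamma_1$ is neither spherical nor affine, then $\Gamma_1$ is not complete and $L_1$ is free.
\end{prop}

\begin{proof}
If $\Gamma_1$ has two vertices it is edgeless and there is nothing to prove, so assume it has at least three. Write $\A_\Gamma=\A\times B$ with $\A=\A_{\Gamma_1}$, and let $V,W,P$ refer to $\Gamma_1$. The image of $K$ in $W$ contains $W'$, which has finite index. So we may assume that the image of $G$ is a group $W_1$ as in Lemma~\ref{lem-tree}. Apply Proposition~\ref{prop-pencil} to $G\to W_1\to\pi_1(W_1\backslash\cT)$. This gives a Fuchsian quotient $S=G/N$ with $N$ finitely generated.

\emph{Step 1: the image $\bar N$ of $N$ in $W_1$ is trivial.} The graph $\bar N\backslash\cT$ maps onto the universal cover of $W_1\backslash\cT$, so it is infinite. If $\bar N$ contained a hyperbolic element, its minimal subtree would be $W_1$-invariant, hence equal to $\cT$. The quotient would then be finite, since $\bar N$ is finitely generated. So $\bar N$ fixes a vertex \cite[I.6.5]{Ser}. Its fixed subtree is $W_1$-invariant, so $\bar N=1$ by minimality and faithfulness.

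Thus $G\to W$ factors through $S$, and the image of $G\cap\A'$ in $S$ is not cyclic. It is centralized by the image of $G\cap B$, so $G\cap B\subset N$. Let $H$ and $N_1$ be the projections of $G$ and $N$ to $\A$. Then $H$ has finite index in $L_1$, $N_1\subset P$, and $S=H/N_1$.

\emph{Step 2: $N_1$ meets every conjugate of $\A_T$, $T\neq V$, trivially.} Conjugating $H$ and $N_1$, it suffices to treat $\A_T$ itself. Represent generators of $N_1$ by edge loops in the cover of Theorem~\ref{thm-retr}. Their labels correspond to finitely many roots $\alpha_i$. Each condition $w\alpha_i\in\RR^T$ defines a proper closed subset of the identity component of the Zariski closure of $W$. So some $\gamma\in H$ has an image $w$ satisfying none of them.

The $\gamma$-conjugates of our generators still generate $N_1$. They are freely homotopic to the $w$-translates of our loops, which the retraction collapses. So $N_1$ is killed by the retraction $P\to P\cap\A_T$, which proves the claim. In particular $H\cap\A_T$ embeds in $S$.

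\emph{Step 3: $\Gamma_1$ contains no irreducible triangle $T$.} Suppose first that $T=V$. The Salvetti complex is then an aspherical $2$-complex with Euler characteristic $1$, so $L_1$ has finite index by Lemma~\ref{lem-fp}. The subgroup of an edge then meets $H$ in a group containing $\ZZ^2$, contradicting Step~2.

Suppose that $T\neq V$. If $T$ is not spherical, let $Y$ be its Salvetti complex. If $T$ is of type $A_3$, $B_3$, or $H_3$, let $Y=\PP M$, so that $P\cap\A_T=\ZZ\times\pi_1(Y)$. In all cases $Y$ is homotopy equivalent to a finite aspherical $2$-complex, $H_1(Y)$ is free abelian and non-zero, and $e(Y)\in\{1,2,8,32\}$.

Since $e(Y)>0$, the module $H_2(\pi_1(Y)';\QQ)$ has positive rank over $\QQ[H_1(Y)]$, and so infinite dimension. By transfer, the same dimension statement holds for finite index subgroups of $\pi_1(Y)'$. One of these embeds in $S$ by Step~2. But every subgroup of $S$ has second Betti number at most one.

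\emph{Step 4: conclusion.} By Step~3, every complete subgraph is a $2$-join of points and segments, hence spherical. So $\Gamma_1$ is not complete, and its Salvetti complex is aspherical. If $d$ is the dimension of this complex, then $\A$ is torsion-free, contains $\ZZ^d$, and has cohomological dimension $d$.

Two non-adjacent vertices $u,v$ split $\A$ as an amalgam of $\A_{V\setminus u}$ and $\A_{V\setminus v}$. By Step~2, $N_1$ acts freely on the Bass--Serre tree. If $N_1\neq1$, its minimal subtree is $H$-invariant and finite modulo $N_1$. Since $N_1\subset P$, the group $W_1$ then has a finite orbit in $W/W_{V\setminus u}$. This is impossible, since $W_{V\setminus u}$ preserves $\RR^{V\setminus u}$ and so has infinite index. Hence $N_1=1$ and $H\cong S$.

So $H$ is free or a closed surface group. In the second case $d=k+2$, where $k$ is the corank of $L_1$, because $\A$ is virtually an extension of $\ZZ^k$ by a surface group. Then $H\cap\ZZ^d$ has rank $\geq2$, which is absurd. Thus $L_1$ is torsion-free and virtually free, hence free by Stallings' theorem.
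\end{proof}

\section{Proofs of Main Theorems}\label{sec-proofs}

\subsection{Proof of Theorems~\ref{thm-irr} and~\ref{thm-gen}}
Suppose that $K$ has a quasi-K\"ahler subgroup of finite index. Then $K$ and all $L_i$ are finitely presented. By Propositions~\ref{prop-obs-aff} and~\ref{prop-obs-gen}, each $i$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\Gamma_i$ is not complete and $L_i$ is free;
\item[(ii)] $\Gamma_i$ is spherical;
\item[(iii)] $\Gamma_i$ is affine with $n+1$ vertices and $L_i$ has corank $\leq n-2$.
\end{enumerate}

\begin{prop}\label{prop-constr}
If $K$ is finitely presented, \eqref{eq-star} holds, and each $i$ satisfies one of {\rm(i)--(iii)}, then $K$ is quasi-projective.
\end{prop}

Both theorems follow from this. In Theorem~\ref{thm-irr}, the implication (1)$\Rightarrow$(2) is clear and (2)$\Rightarrow$(3) has just been shown. Free groups of finite rank are quasi-projective, and the proposition gives the rest of (3)$\Rightarrow$(1), since $g_1=0$. The first half of Theorem~\ref{thm-gen} follows from (i)--(iii) and Theorem~\ref{thm-irr}. For the converse, the obstructions applied to each $L_i\subset\A_{\Gamma_i}$ give (i)--(iii), and the proposition applies.

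\begin{proof}[Proof of Proposition~\ref{prop-constr}]
In case (i) replace the factor $\A_{\Gamma_i}$ by $L_i$, realized by $\CC$ minus finitely many points. Realize the other factors by $X_{\Gamma_i}$. Then $K$ is co-abelian in the fundamental group of the product, and $E=\Ann K$ is spanned by classes of units. It suffices to prove that $E$ is exact, since finite index subgroups of quasi-projective groups are quasi-projective.

By (E1) we may replace each spherical factor by the two factors $\CC^*$ and $\Phi$ of \S\ref{sec-sph}. Write $X_1\times\dots\times X_q$ for the resulting product. Let $E_m=E\cap H^1(X_m;\QQ)$, and let $E^m$ be the projection of $E$ to $H^1(X_m;\QQ)$. Call $X_m$ \emph{large} if it comes from an affine graph other than $\tilde C_2$. For the other factors $\dim E^m\leq1$. This is clear for $\CC^*$ and $\Phi$. For $\tilde C_2$ and in case (i), one has $E_m=0$ and $\dim E^m=g_i\leq1$. By Lemma~\ref{lem-dom}, units with linearly independent classes in $\bigoplus E^m$ are therefore algebraically independent.

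We prove by induction on $m$ that $E_{\leq m}=E\cap H^1(X_1\times\dots\times X_m;\QQ)$ is exact. The common kernels of $E_{\leq m}$ and of $E_m$ are finitely presented, by Lemma~\ref{lem-fp}(1). Let $Y$ be a component of the generic fiber for $E_{\leq m-1}$; it is a point if $m=1$.

A basis of $E_{\leq m}$ modulo $E_{\leq m-1}$ is represented by a map $(a',a''/b)$. Here $a'$ consists of $j$ units representing a basis of $E_m$, the $g$ units $a''$ extend it to a basis of $E^m$, and $b$ is defined on $X_1\times\dots\times X_{m-1}$. The classes of $b$ are independent modulo $E_{\leq m-1}$, since otherwise a non-trivial combination of the classes of $a''$ would lie in $E_m$. Hence $b:Y\to(\CC^*)^g$ is dominant. By (E2), it remains to show that $(a',a''/b)$ is exact on $X_m\times Y$.

If $X_m$ is large this is Proposition~\ref{prop-affine}, whose hypotheses hold by (iii) and Lemma~\ref{lem-res}. Otherwise $j+g\leq1$, and there is nothing to prove if $j=g=0$. If $g=1$, the kernel of $(a''/b)_*$ is the common kernel of $E_{\leq m}$. It is finitely presented, so Lemma~\ref{lem-glue} applies. If $j=1$, then $X_m$ is $\CC^*$, where the claim is obvious, or $\Phi$, where it follows from Proposition~\ref{prop-sph}.
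\end{proof}

\begin{obs}\label{obs-explicit}
For irreducible $\Gamma$, Lemma~\ref{lem-glue} is used only when one of the two factors is $\CC^*$. Finite presentability is then needed only to exclude the characters of Lemma~\ref{lem-res} and Proposition~\ref{prop-sph}. So, in cases (b) and (c) of Theorem~\ref{thm-irr}, $K$ fails to be finitely presented exactly when $\Ann K$ contains $\chi_0$ in type $I_2(2m)$ or $B_3$, or a resonant character in type $\tilde B_3$ or $\tilde C_3$.
\end{obs}

\subsection{Proof of Corollary~\ref{cor-comm}}
Here $L_i=\A_{\Gamma_i}'$ and $g_i=0$. By Theorem~\ref{thm-gen}, $\A_\Gamma'$ is quasi-projective if and only if every $L_i$ is. For a spherical or affine component the corank is the number $b$ of classes of reflections. The inequality $b\leq n-2$ fails exactly for $\tilde A_2$, $\tilde C_2$, $\tilde G_2$, $\tilde B_3$, $\tilde C_3$, $\tilde C_4$. Now apply Theorem~\ref{thm-irr} and Remark~\ref{obs-explicit}.\qed

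\section{Two examples}\label{sec-exam}

\begin{exam}
The bound $k\leq n-2$ does not follow from finite presentability. Let $K$ be the kernel of the map $\A_{\tilde C_3}\to\ZZ^2$ which kills the two middle vertices of the Dynkin diagram and sends the end vertices to a basis. A non-zero real character vanishing on $K$ is supported on one vertex or on two commuting vertices, and all triples of vertices are spherical. By \cite[Theorem~1.3]{Esc} all these characters lie in $\Sigma^2$, so $K$ is finitely presented by the Bieri--Renz criterion. By Theorem~\ref{thm-irr}, it is not quasi-projective.
\end{exam}

\begin{exam}\label{exam-star}
Condition~\eqref{eq-star} cannot be omitted. Let $K$ be the kernel of the sum of the three abelianization maps $\FF_3\times\FF_3\times\FF_3\to\ZZ^3$. Its projections are free. It surjects onto each pair of factors, so it is finitely presented~\cite{BHMS}.

Suppose that $K=\pi_1(X)$ with $X$ quasi-K\"ahler. The three projections give pencils, which are pairwise independent because $K\supset\FF_3'\times\FF_3'\times\FF_3'$. For $x\in H^1(\FF_3;\RR)$, let $\eta_i(x)$ be the form associated with its pull-back by the $i$-th projection. Then $\eta_1(x)+\eta_2(x)+\eta_3(x)=0$.

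The map $\eta_1$ is injective on a real space of dimension three, so its image is not contained in a complex line. Hence there are non-zero $x,y$ such that $\eta_i(y)=u_i\eta_i(x)$, where $u_i$ is a function on the base of the $i$-th pencil and $u_1$ is not constant. But
\[
(u_1-u_3)\,\eta_1(x)+(u_2-u_3)\,\eta_2(x)=0,
\]
so $u_1=u_2=u_3$ is constant. This contradiction shows that $K$ is not quasi-projective.
\end{exam}

\end{document}
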